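\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\vs}{\widetilde{\mathsf{s}}}
\newcommand{\vt}{\widetilde{\mathsf{t}}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\ri}[1]{\overrightarrow{#1}}
\newcommand{\li}[1]{\overleftarrow{#1}}
\newcommand{\hphi}{\widehat{\phi}}

\begin{document}

\title{Multiplicative tensors and the Poincar\'e lemma}
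\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bursztyn and Drummond proved that multiplicative tensors on a source 1-connected
Lie groupoid correspond bijectively to IM tensors on its Lie algebroid. We give a
short proof of their theorem, for tensors of every type. We read the IM equations
as the compatibility conditions of a linear system on the groupoid, and solve this
system with the Poincar\'e lemma along the source fibers. The proof uses neither
tangent and cotangent Lie algebroids nor Lie's second theorem.
\end{abstract}

\maketitle

\section{Introduction}

Many integration results in Poisson geometry have the same form: a tensor that is
compatible with the multiplication of a Lie groupoid can be recovered from data on
the Lie algebroid. Results of this kind were obtained separately for Poisson
structures \cite{LW,MX}, multivector fields \cite{ILX}, differential forms
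\cite{AC,BC,CSS} and complex structures \cite{LSX}. Bursztyn and Drummond
\cite{BD} then found a single theorem covering tensors of all types.

Their proof, which develops the method of \cite{BC}, treats a tensor on a groupoid
$\G$ as a function on a larger groupoid, made of copies of $T\G$ and $T^*\G$. They
describe the Lie algebroid of that groupoid by generators and brackets, classify
linear tensors on vector bundles, and integrate a Lie-algebroid cocycle by Lie's
second theorem. A homogeneity argument shows that the resulting function is again a
tensor. The purpose of this paper is to prove the same theorem without any of
these steps, by solving directly for the tensor on $\G$.

\medskip
\noindent{\bf Main result.}
Fix a Lie groupoid $\G\toto M$, with source $\s$, target $\t$ and Lie algebroid
$(A,[\cdot,\cdot],\rho)$, and integers $p,q\geq 0$. A $(q,p)$-tensor
$\tau\in\Gamma(\wedge^pT^*\G\otimes\wedge^qT\G)$ is {\em multiplicative} if its
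evaluation map
$$
(\oplus^pT\G)\oplus(\oplus^qT^*\G)\to(\R,+)
$$
is a morphism of groupoids; the domain is recalled in Section~\ref{sec:prelim}. For
$a\in\Gamma(A)$, $\beta\in\Omega^\bullet(M)$ and
$\mathfrak{X}\in\Gamma(\wedge^\bullet A)$, put
$$
a\cdot(\beta\otimes\mathfrak{X})=\Lie_{\rho(a)}\beta\otimes\mathfrak{X}
+\beta\otimes[a,\mathfrak{X}],\qquad
\T(\beta\otimes\mathfrak{X})=\t^*\beta\otimes\ri{\mathfrak{X}},
$$
where the arrow denotes right-invariant extension.

An {\em IM $(q,p)$-tensor} $(D,l,r)$ consists of an $\R$-linear map
$D:\Gamma(A)\to\Gamma(\wedge^pT^*M\otimes\wedge^qA)$ and two vector-bundle maps over
the identity,
$$
l:A\to\wedge^{p-1}T^*M\otimes\wedge^qA,\qquad
r:T^*M\to\wedge^pT^*M\otimes\wedge^{q-1}A,
$$
subject to the Leibniz rule
\begin{equation}\label{eq:leibniz}
D(fa)=fD(a)+df\wedge l(a)-a\wedge r(df)
\end{equation}
and to the {\em IM equations}
\begin{align}
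\tag{IM1} D([a,b])&=a\cdot D(b)-b\cdot D(a),\\
\tag{IM2} l([a,b])&=a\cdot l(b)-i_{\rho(b)}D(a),\\
\tag{IM3} r(\Lie_{\rho(a)}\alpha)&=a\cdot r(\alpha)-i_{\rho^*\alpha}D(a),\\
\tag{IM4} i_{\rho(a)}l(b)&=-i_{\rho(b)}l(a),\\
\tag{IM5} i_{\rho^*\alpha}r(\beta)&=-i_{\rho^*\beta}r(\alpha),\\
\tag{IM6} i_{\rho(a)}r(\alpha)&=i_{\rho^*\alpha}l(a),
\end{align}
for all $f\in C^\infty(M)$, $a,b\in\Gamma(A)$ and $\alpha,\beta\in\Omega^1(M)$. Each
contraction $i$ and each product $\wedge$ acts on the relevant tensor factor, with
no extra sign. Exterior powers of negative degree are zero.

\begin{theorem}[Bursztyn--Drummond {\cite[Thms.~1.1 and 3.19]{BD}}]\label{thm:main}
Suppose that $\G$ is source 1-connected. Then the equations
\begin{equation}\label{eq:system}
\Lie_{\ri a}\tau=\T(D(a)),\qquad i_{\ri a}\tau=\T(l(a)),\qquad
i_{\t^*\alpha}\tau=\T(r(\alpha)),
\end{equation}
for $a\in\Gamma(A)$ and $\alpha\in\Omega^1(M)$, define a bijection between
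multiplicative $(q,p)$-tensors $\tau$ on $\G$ and IM $(q,p)$-tensors $(D,l,r)$ on $A$.
\end{theorem}

We regard \eqref{eq:system} as a linear system in the unknown $\tau$. The main point
is to allow {\em arbitrary} right-hand sides, and not only those in the image of
$\T$. The commutation rules of Cartan calculus impose compatibility conditions on
them, which in the case of \eqref{eq:system} are precisely \eqref{eq:leibniz} and
(IM1)--(IM6). In this generality we are free to subtract partial solutions. After
finitely many algebraic subtractions the prescribed contractions are zero, and what
remains is a closed vector-valued 1-form on each source fiber. Its primitive gives
$\tau$ (Theorem~\ref{thm:solve}). Multiplicativity is handled, in both directions,
by two elementary identities (Theorem~\ref{thm:char}).

\medskip
\noindent{\bf Related work.}
The system \eqref{eq:system} is taken from \cite{BD}, and Theorem~\ref{thm:char} is
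a version of \cite[Thm.~3.11]{BD}, which extends criteria in \cite{LW,MX,ILX}. Our
proof of it uses the flows of the lifted vector fields that appear in \cite{BD};
such flows are described for general VB-groupoids by Drummond and Egea \cite{DE}.
For functions, integration along source fibers is the classical van Est argument in
degree one \cite{WX,Cr}. Van Est theorems for differential forms and for homogeneous
cochains are proved in \cite{AC,CD,LM,Me}, and IM forms and multivector fields are
identified with cocycles in Weil algebras in \cite{AC,MP}. In the graded language
of Mehta \cite{Me}, one can think of Theorem~\ref{thm:solve} as a Poincar\'e lemma
for the source fibers of $(T\G\oplus T^*\G)[1]$. Other approaches rely on jet
groupoids \cite{CSS,CLL} or on sprays \cite{CMS}, and a treatment of tensors through
fat groupoids is announced in \cite{Ob}. None of these results is used below. Apart
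from the definition of the tangent and cotangent groupoids, we need only Cartan
calculus, the Poincar\'e lemma for 1-forms, and the triviality of coverings of a
1-connected manifold.

Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:mult} we state
Theorems~\ref{thm:char} and \ref{thm:solve} and deduce Theorem~\ref{thm:main} from
them. They are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Our conventions are those of \cite{BD}; see also \cite{Mac}. As usual, $M$ and the
source fibers are Hausdorff, but $\G$ need not be. We identify objects with unit
arrows. The bracket on $A=\ker(T\s)|_M$ is given by $\ri{[a,b]}=[\ri a,\ri b]$, and
$\rho=T\t|_A$.

\subsection{Tangent and cotangent groupoids}

The structure maps of $T\G\toto TM$ are the derivatives of those of $\G$. We write
$\bullet$ for the product, so that the right- and left-invariant vector fields of
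$a\in\Gamma(A)$ are
$$
\ri a(g)=a(\t(g))\bullet 0_g,\qquad \li a(g)=0_g\bullet(a-\rho(a))(\s(g)).
$$
They span $\ker(T\s)$ and $\ker(T\t)$, respectively. The source, target and product
of $T^*\G\toto A^*$ are defined by
\begin{equation}\label{eq:cot}
\begin{gathered}
\langle\vs(\xi),a\rangle=\langle\xi,\li a\rangle,\qquad
\langle\vt(\xi),a\rangle=\langle\xi,\ri a\rangle,\\
\langle\xi\bullet\eta,U\bullet V\rangle=\langle\xi,U\rangle+\langle\eta,V\rangle.
\end{gathered}
\end{equation}
Here $\xi,U$ lie over $g$ and $\eta,V$ lie over $h$; every tangent vector at $gh$ has
the form $U\bullet V$. Whitney sums of these groupoids are groupoids under
componentwise operations, and their structure maps are fiberwise linear. We work with
$$
\V=T\G\oplus T^*\G\ \toto\ E=TM\oplus A^*,
$$
whose source and target we also call $\vs$ and $\vt$. Let $C=A\oplus T^*M$. A section
$c=b+\beta$ of $C$ gives sections of $\V$, $E$ and $C$:
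$$
\ri c=\ri b+\t^*\beta,\qquad \partial c=\rho(b)+\rho^*\beta,\qquad
a\cdot c=[a,b]+\Lie_{\rho(a)}\beta.
$$
They satisfy $\vt\circ\ri c=\partial c\circ\t$ and $\Lie_{\ri a}\ri c=\ri{a\cdot c}$.

\begin{lemma}\label{lem:moves}
Let $v\in\V_g$ and $w\in\V_h$ be composable.
\begin{itemize}
\item[(a)] The map $\vs:\V_g\to E_{\s(g)}$ is onto, and $c\mapsto\ri c(g)$ identifies
$C_{\t(g)}$ with its kernel. Moreover, $(v+\ri c(g))\bullet w=v\bullet w+\ri c(gh)$.
\item[(b)] Let $\phi_\epsilon$ be the local flow of $\ri a$, and let
$\hphi_\epsilon=T\phi_\epsilon\oplus(T\phi_{-\epsilon})^*$ be its lift to $\V$. For
small $\epsilon$, we have $\vs(\hphi_\epsilon v)=\vs(v)$ and
$(\hphi_\epsilon v)\bullet w=\hphi_\epsilon(v\bullet w)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The map $T\s$ is onto, with kernel $\{\ri b(g)\}$. On covectors, $\vs$ is the
restriction to $\ker(T_g\t)\cong A_{\s(g)}$, so it is onto, with kernel
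$\{(\t^*\beta)(g)\}$. By linearity, the last claim amounts to
$\ri c(g)\bullet0_h=\ri c(gh)$. For $\ri b$ this is right invariance. For
$\t^*\beta$ it follows from \eqref{eq:cot} and $T\t(U\bullet V)=T\t(U)$.

(b) Since $\ri a$ is right invariant, $\s\circ\phi_\epsilon=\s$ and
$\phi_\epsilon(g)h=\phi_\epsilon(gh)$. Differentiating these identities proves both
claims for tangent vectors. In particular, $\phi_\epsilon$ preserves every $\li b$,
so $\hphi_\epsilon$ preserves the source of covectors. Finally, by \eqref{eq:cot},
both $(\hphi_\epsilon\xi)\bullet\eta$ and $\hphi_\epsilon(\xi\bullet\eta)$ take the
value $\langle\xi,U\rangle+\langle\eta,V\rangle$ on the vector
$(\hphi_\epsilon U)\bullet V=\hphi_\epsilon(U\bullet V)$, so they are equal.
\end{proof}

\subsection{Tensors as alternating forms}

To treat $l$ and $r$ at the same time, we use the exterior algebras
$\W(\G)=\Gamma(\wedge\V^*)$ and $\W(M)=\Gamma(\wedge E^*)$. We write their products
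by juxtaposition, and $\iota_v$ for insertion of $v$ in the first argument.
Identifying $\omega\otimes\mathfrak{X}$ with the product $\omega\,\mathfrak{X}$, we get
$$
\W^k(\G)=\bigoplus_{p+q=k}\Gamma(\wedge^pT^*\G\otimes\wedge^qT\G),\qquad
\W^k(M)=\bigoplus_{p+q=k}\Gamma(\wedge^pT^*M\otimes\wedge^qA).
$$
For a $(q,p)$-tensor $\tau$, a vector field $U$ and a 1-form $\xi$, the operations in
the introduction are related to the present ones by
\begin{equation}\label{eq:signs}
\iota_U\tau=i_U\tau,\quad \xi\,\tau=\xi\wedge\tau,\quad
\iota_\xi\tau=(-1)^pi_\xi\tau,\quad U\,\tau=(-1)^p\,U\wedge\tau,
\end{equation}
and likewise on $M$. For vector fields $X,Y$ on $\G$, $v,w\in\Gamma(\V)$ and
$f\in C^\infty(\G)$, the rules of Cartan calculus read
\begin{equation}\label{eq:cartan}
\begin{gathered}
\iota_{fv}=f\iota_v,\qquad \Lie_{fX}=f\Lie_X+df\,\iota_X-X\,\iota_{df},\\
\Lie_{[X,Y]}=[\Lie_X,\Lie_Y],\qquad \iota_{\Lie_Xv}=[\Lie_X,\iota_v],\qquad
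\iota_v\iota_w+\iota_w\iota_v=0.
\end{gathered}
\end{equation}
Each is an identity between graded derivations of $\W(\G)$, so it follows from the
familiar cases of functions, 1-forms and vector fields.

Pullback by the bundle maps $\vt,\vs:\V\to E$ defines algebra morphisms
$$
\T,\ \cS:\W(M)\to\W(\G),
$$
which preserve types. By \eqref{eq:cot}, $\T$ is the map of the introduction.
Restriction to the units, $\tau\mapsto\tau|_E$, is a left inverse of both. For
$\Phi\in\W(M)$ we have
\begin{align}
\Lie_{\ri a}\T(\Phi)&=\T(a\cdot\Phi), &
\iota_{\ri c}\T(\Phi)&=\T(\iota_{\partial c}\Phi),\label{eq:T}\\
\Lie_{\ri a}\cS(\Phi)&=0, & \iota_{\ri c}\cS(\Phi)&=0.\label{eq:S}
\end{align}
The first identity in \eqref{eq:T} holds because $\ri a$ is $\t$-related to $\rho(a)$
and $[\ri a,\ri b]=\ri{[a,b]}$. The second holds because
$\vt\circ\ri c=\partial c\circ\t$. The identities \eqref{eq:S} follow from
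$\vs\circ\hphi_\epsilon=\vs$ and $\vs\circ\ri c=0$.

\section{Multiplicative tensors}\label{sec:mult}

\subsection{Definitions}

A {\em $k$-tuple over $g\in\G$} is an element $v=(v_1,\dots,v_k)$ of $(\V_g)^k$; for
$k=0$ it is just the point $g$. Groupoid operations are applied to tuples entry by
entry. We call $\tau\in\W^k(\G)$ {\em multiplicative} if
\begin{equation}\label{eq:mult}
\tau(v\bullet w)=\tau(v)+\tau(w)
\end{equation}
for all composable $k$-tuples. For a $(q,p)$-tensor, the definition in the
introduction is \eqref{eq:mult} for tuples made of $p$ vectors followed by $q$
covectors. The two definitions agree: split each entry into its vector and covector
parts, and expand by multilinearity and skew-symmetry.

Next we write down the compatibility conditions for the system
$\Lie_{\ri a}\tau=\Delta(a)$, $\iota_{\ri c}\tau=\lambda(c)$.

\begin{definition}\label{def:cocycle}
A {\em cocycle of degree $k$} on an open set $\cU\subseteq\G$ is a pair of
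$\R$-linear maps $\Delta:\Gamma(A)\to\W^k(\cU)$ and
$\lambda:\Gamma(C)\to\W^{k-1}(\cU)$ such that $\lambda(fc)=(\t^*f)\lambda(c)$ and
\begin{align}
\tag{C0}\Delta(fa)&=(\t^*f)\,\Delta(a)+(\t^*df)\,\lambda(a)-\ri a\,\lambda(df),\\
\tag{C1}\Delta([a,b])&=\Lie_{\ri a}\Delta(b)-\Lie_{\ri b}\Delta(a),\\
\tag{C2}\lambda(a\cdot c)&=\Lie_{\ri a}\lambda(c)-\iota_{\ri c}\Delta(a),\\
\tag{C3}0&=\iota_{\ri c}\lambda(c')+\iota_{\ri{c'}}\lambda(c),
\end{align}
for all $f\in C^\infty(M)$, $a,b\in\Gamma(A)$ and $c,c'\in\Gamma(C)$.
\end{definition}

Cocycles of degree $k$ form a vector space. By \eqref{eq:cartan}, every
$\tau\in\W^k(\cU)$ defines a cocycle
$$
\delta\tau=\big(a\mapsto\Lie_{\ri a}\tau,\ \ c\mapsto\iota_{\ri c}\tau\big).
$$
IM tensors are the cocycles of pure type with values in the image of $\T$:

\begin{lemma}\label{lem:IM}
Let $D$, $l$, $r$ be $\R$-linear maps between the spaces of sections of the bundles
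specified in the introduction, and put
\begin{equation}\label{eq:pair}
\Delta(a)=\T(D(a)),\qquad \lambda(b+\beta)=\T\big(l(b)+(-1)^pr(\beta)\big).
\end{equation}
Then $(D,l,r)$ is an IM $(q,p)$-tensor if and only if $(\Delta,\lambda)$ is a
cocycle. A $(q,p)$-tensor $\tau$ satisfies \eqref{eq:system} if and only if
$\delta\tau=(\Delta,\lambda)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:T} to cancel the injective algebra morphism $\T$ from each condition in
Definition~\ref{def:cocycle}, and apply \eqref{eq:signs}. The linearity of $\lambda$
over functions says that $l$ and $r$ are bundle maps. Condition (C0) becomes
\eqref{eq:leibniz}, and (C1) becomes (IM1). Condition (C2) becomes (IM2) for $c=b$,
and $(-1)^p$ times (IM3) for $c=\alpha$. Condition (C3) becomes (IM4) for the pair
$(a,b)$ and (IM5) for the pair $(\alpha,\beta)$. For the pair $(a,\alpha)$ it becomes
$$
0=(-1)^p\,i_{\rho(a)}r(\alpha)+(-1)^{p-1}\,i_{\rho^*\alpha}l(a),
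$$
which is (IM6). The last assertion is immediate from \eqref{eq:signs}.
\end{proof}

\subsection{The main results: statements}

Theorem~\ref{thm:main} splits into two independent statements.

\begin{theorem}\label{thm:char}
Suppose that $\G$ is source connected. Then $\tau\in\W^k(\G)$ is multiplicative if
and only if $\tau|_E=0$ and all the tensors $\Lie_{\ri a}\tau$ and
$\iota_{\ri c}\tau$ lie in the image of $\T$.
\end{theorem}

\begin{theorem}\label{thm:solve}
Suppose that $\G$ is source 1-connected. Then every cocycle of degree $k$ on $\G$ is
equal to $\delta\tau$ for a unique $\tau\in\W^k(\G)$ with $\tau|_E=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau$ be a multiplicative $(q,p)$-tensor. Since $\T$ is injective and preserves
types, Theorem~\ref{thm:char} shows that \eqref{eq:system} defines a unique triple
$(D,l,r)$. It is an IM $(q,p)$-tensor by Lemma~\ref{lem:IM}, because $\delta\tau$ is
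a cocycle. As $\tau|_E=0$, the triple determines $\tau$ by Theorem~\ref{thm:solve}.

Conversely, let $(D,l,r)$ be an IM $(q,p)$-tensor, with cocycle $(\Delta,\lambda)$
given by \eqref{eq:pair}. Theorem~\ref{thm:solve} provides $\tau\in\W^{p+q}(\G)$ with
$\delta\tau=(\Delta,\lambda)$ and $\tau|_E=0$. Comparing types, we see that the
$(q,p)$-component of $\tau$ satisfies the same equations, so it equals $\tau$. Thus
$\tau$ is a $(q,p)$-tensor satisfying \eqref{eq:system}, and it is multiplicative by
Theorem~\ref{thm:char}.
\end{proof}

\section{Proof of the Theorems}\label{sec:proofs}

Both proofs have the same two stages. The contractions control the directions in
$\ker(\vs)$, where only linear algebra is involved. The Lie derivatives then control
the motion along a source fiber of $\G$.

\subsection{Proof of Theorem~\ref{thm:char}}

For $\sigma\in\W^j(\G)$ and composable $j$-tuples $v,w$, put
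$$
B\sigma(v,w)=\sigma(v\bullet w)-\sigma(v).
$$
We make two observations.
\begin{itemize}
\item[(i)] {\em $B\sigma=0$ if and only if $\sigma$ is in the image of $\T$.} If
$\sigma$ is a pullback by $\vt$, then $B\sigma=0$ because $\vt(v\bullet w)=\vt(v)$.
If $B\sigma=0$, taking $v=\vt(w)$ gives $\sigma=\T(\sigma|_E)$.
\item[(ii)] {\em $\tau$ is multiplicative if and only if $\tau|_E=0$ and $B\tau(v,w)$
is independent of $v$.} Indeed, \eqref{eq:mult} says that $B\tau(v,w)=\tau(w)$, and
on units it gives $\tau|_E=0$. Conversely, the two conditions give
$B\tau(v,w)=B\tau(\vt(w),w)=\tau(w)$.
\end{itemize}
So we must show that $B\tau(v,w)$ is independent of $v$ if and only if
$B(\iota_{\ri c}\tau)$ and $B(\Lie_{\ri a}\tau)$ vanish for all $c$ and $a$. Let
$v=(v_1,v')$ and $w=(w_1,w')$ be composable $k$-tuples over $g$ and $h$. The two parts
of Lemma~\ref{lem:moves} give
\begin{align}
B\tau\big((v_1+\ri c(g),v'),w\big)-B\tau(v,w)&=B(\iota_{\ri c}\tau)(v',w'),
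\label{eq:move1}\\
\left.\frac{d}{d\epsilon}\right|_{\epsilon=0}B\tau(\hphi_\epsilon v,w)
&=B(\Lie_{\ri a}\tau)(v,w).\label{eq:move2}
\end{align}
(For $k=0$ only \eqref{eq:move2} is needed.) If $B\tau(v,w)$ is independent of $v$,
the left-hand sides vanish. Every composable pair $(v',w')$ occurs in
\eqref{eq:move1}, since we may take $v_1=0_g$ and $w_1=0_h$. Hence
$B(\iota_{\ri c}\tau)=0$ and $B(\Lie_{\ri a}\tau)=0$.

Conversely, suppose that the right-hand sides vanish, and fix $w$. By
\eqref{eq:move1} and skew-symmetry, adding an element of $\ker(\vs)$ to any entry of
$v$ does not change $B\tau(v,w)$. So $B\tau(v,w)=f(g)$ for a function $f$ on the
source fiber $\s^{-1}(\t(h))$. This function is smooth: $\vs$ is fiberwise onto, so
locally $v$ can be chosen to depend smoothly on $g$. By \eqref{eq:move2},
$\Lie_{\ri a}f=0$ for all $a$. The fiber is connected, so $f$ is constant.\qed

\subsection{A Poincar\'e lemma}

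Call $\sigma\in\W^k(\cU)$ {\em horizontal} if $\iota_{\ri c}\sigma=0$ for all $c$. By
Lemma~\ref{lem:moves}(a), this means that each $\sigma(g)$ is the pullback by $\vs$
of a unique element of $\wedge^kE^*_{\s(g)}$. Given a local frame $(\Phi_\mu)$ of
$\wedge^kE^*$, we can therefore write $\sigma=\sum_\mu f_\mu\,\cS(\Phi_\mu)$ with
unique smooth functions $f_\mu$. By \eqref{eq:S},
\begin{equation}\label{eq:horizontal}
\Lie_{\ri a}\sigma=\sum_\mu(\Lie_{\ri a}f_\mu)\,\cS(\Phi_\mu).
\end{equation}

\begin{lemma}\label{lem:poincare}
Let $\G$ be any Lie groupoid.
\begin{itemize}
\item[(a)] If $\sigma\in\W^k(\cU)$ and $\delta\sigma=0$, then along each
$\cU\cap\s^{-1}(x)$ we have $\sigma(g)=\vs^{\,*}u(g)$ for a locally constant function
$u$ with values in $\wedge^kE_x^*$.
\item[(b)] Every cocycle $(\Delta,\lambda)$ is locally of the form $\delta\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
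Part (a) follows from \eqref{eq:horizontal}. For (b), we work on a small neighborhood
$\cU$ of a given point, and we may modify the cocycle by subtracting any
$\delta\sigma$.

We first reduce to the case $\lambda=0$. Choose $c_1,\dots,c_m\in\Gamma(C)$ forming a
frame over $\t(\cU)$. The sections $\ri{c_i}$ are pointwise independent, so there are
$e_1,\dots,e_m\in\W^1(\cU)$ with $\iota_{\ri{c_i}}e_j$ equal to $1$ for $i=j$ and to
$0$ otherwise. Suppose that $\lambda(c_i)=0$ for all $i<j$. Then (C3) gives
$\iota_{\ri{c_i}}\lambda(c_j)=0$ for all $i\leq j$, and therefore
$$
\iota_{\ri{c_i}}\big(e_j\,\lambda(c_j)\big)=\lambda(c_i),\qquad i\leq j.
$$
After subtracting $\delta(e_j\,\lambda(c_j))$, we have $\lambda(c_i)=0$ for all
$i\leq j$. Since $\lambda$ is linear over functions, $m$ such steps give $\lambda=0$.

Now (C2) says that each $\Delta(a)$ is horizontal, and (C0) says that $\Delta(a)(g)$
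depends only on $a(\t(g))$, that is, on $\ri a(g)$. Hence
$$
\Delta(a)=\sum_\mu\theta_\mu(\ri a)\,\cS(\Phi_\mu)
$$
for smooth sections $\theta_\mu$ of $\ker(T\s)^*$ over $\cU$. By
\eqref{eq:horizontal}, condition (C1) reads
$$
\theta_\mu([\ri a,\ri b])=\Lie_{\ri a}\big(\theta_\mu(\ri b)\big)
-\Lie_{\ri b}\big(\theta_\mu(\ri a)\big),
$$
so $\theta_\mu$ is a closed 1-form on each source fiber. Take $\cU$ to be a product
of balls, in coordinates where $\s$ is a projection. The Poincar\'e lemma with
parameters gives $f_\mu\in C^\infty(\cU)$ with
$\Lie_{\ri a}f_\mu=\theta_\mu(\ri a)$ for all $a$. By \eqref{eq:horizontal},
$\sigma=\sum_\mu f_\mu\,\cS(\Phi_\mu)$ satisfies $\delta\sigma=(\Delta,0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solve}}

If $\delta\tau=0$, then Lemma~\ref{lem:poincare}(a) gives $\tau=\vs^{\,*}u$ along the
connected fiber $\s^{-1}(x)$, with $u$ constant. Restricting to units gives
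$u=\tau|_{E_x}$. This proves uniqueness.

For existence, let $(\Delta,\lambda)$ be a cocycle. By Lemma~\ref{lem:poincare}(b),
we can cover $\G$ by open sets $\cU_i$ carrying tensors $\sigma_i$ with
$\delta\sigma_i=(\Delta,\lambda)$. We may assume that the fibers of $\s|_{\cU_i}$ are
connected.

Fix $x\in M$, let $F=\s^{-1}(x)$, and consider the nonempty sets $F_i=F\cap\cU_i$. By
Lemma~\ref{lem:poincare}(a), $\sigma_i-\sigma_j=\vs^{\,*}u_{ij}$ along $F_i\cap F_j$,
for locally constant functions $u_{ij}$ with values in $\wedge^kE_x^*$. They satisfy
$u_{ij}+u_{jn}=u_{in}$, so they are the transition functions of a covering of $F$
whose fiber is the discrete group $\wedge^kE_x^*$. Since $F$ is 1-connected, this
covering has a section. In other words, there are constants
$u_i(x)\in\wedge^kE_x^*$ with $u_{ij}=u_i(x)-u_j(x)$. The tensors
$\sigma_i-\vs^{\,*}u_i(x)$ then glue to a section of $\wedge^k\V^*$ along $F$. Adding
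the same constant to all the $u_i(x)$, we arrange that this section vanishes on $E_x$.

Doing this for every $x$, we obtain sections $\tau$ of $\wedge^k\V^*$ over $\G$ and
$u_i$ of $\wedge^kE^*$ over $\s(\cU_i)$, not yet known to be smooth, such that
\begin{equation}\label{eq:glue}
\tau|_E=0,\qquad \tau=\sigma_i-\cS(u_i)\ \text{ on }\cU_i.
\end{equation}
Let $\mathcal{O}$ be the set of points that have a neighborhood in $\G$ on which
$\tau$ is smooth. Since $\s$ is a submersion and $\vs$ is fiberwise onto,
\eqref{eq:glue} shows that a point $g\in\cU_i$ lies in $\mathcal{O}$ if and only if
$u_i$ is smooth near $\s(g)$. Thus each $F_i$ is either contained in $\mathcal{O}$ or
disjoint from it, and $\mathcal{O}\cap F$ is open and closed in $F$. It also contains
the unit $x$: if that unit lies in $\cU_i$, then \eqref{eq:glue} gives
$u_i=\sigma_i|_E$ near $x$. Hence $\mathcal{O}=\G$, so $\tau$ and all the $u_i$ are
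smooth. Finally, by \eqref{eq:S} and \eqref{eq:glue},
$\delta\tau=\delta\sigma_i=(\Delta,\lambda)$ on each $\cU_i$.\qed

\begin{remark}
Simple connectivity was used only to find a section of the covering of $F$. The
obstruction to such a section is the monodromy homomorphism
$\pi_1(F)\to\wedge^kE_x^*$, whose target is a real vector space. So the proof
establishes Theorem~\ref{thm:main} whenever the source fibers are connected and
satisfy $H^1(F;\R)=0$, which is the usual hypothesis in van Est theory \cite{Cr}.
\end{remark}

\end{document}
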